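\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\KB}{K^{(B)}}

\begin{document}

\title[A smoothness criterion for normal $G$-varieties]{A smoothness criterion for normal varieties with a reductive group action}
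\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the smooth points of an arbitrary normal variety with an action of a connected reductive group in terms of its Luna-Vust data. In complexity one, the criterion consists of finitely many lattice conditions and linear programs. The proof uses no classification. It rests on a formula for the canonical divisor which holds in every complexity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group with Borel subgroup $B$, and let $X$ be a normal irreducible $G$-variety with function field $K$. The transcendence degree $d$ of $F \coloneqq K^B$ is the \emph{complexity} of $X$. The varieties of complexity zero are the spherical varieties. Those of complexity one include the embeddings of $\mathrm{SL}_2$ and of its finite quotients, the embeddings of the space of triangles, and the one-parameter families of spherical varieties.

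The Luna-Vust theory describes $X$ in any complexity by means of invariant valuations and $B$-invariant divisors (see~\cite{LV,Kn,Ti}). The description is polyhedral for $d=0$ and, by the work of Timashev, for $d=1$ (see~\cite{Ti97}). Our aim is to read off the singular locus of $X$ from these data, which we now recall.

Fix a maximal torus $T \subseteq B$, and let $U \subseteq B$ be the unipotent radical. We write $S \subseteq R^+$ for the simple and the positive roots, $R^+_I$ for the positive roots generated by $I \subseteq S$, and $P_I \supseteq B$ for the corresponding parabolic subgroup. Let $\KB \subseteq K^*$ be the group of $B$-semi-invariants. The weights $\chi_f$ of its elements $f$ form a lattice $\Mm$ with dual lattice $\Nm$.

A valuation of a function field is \emph{geometric} if it is a positive rational multiple of the order along a prime divisor in a normal model. Its restriction to a subfield is then geometric or trivial. Let $\Vm$ be the set of $G$-invariant geometric valuations of $K$. Let $\Delta$ be the set of $B$-invariant prime divisors $D \subseteq X$, with valuations $\nu_D$. Those which are not $G$-invariant are the \emph{colors}. All these valuations will enter our criterion only through their restrictions to $\KB$. We set
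\begin{align*}
\Dm(\alpha) \coloneqq \{D \in \Delta : P_\alpha \cdot D \ne D\}, \qquad
S^p \coloneqq \{\alpha \in S : \Dm(\alpha) = \emptyset\},
\end{align*}
and we let $\kappa$ be the sum of the roots in $R^+ \setminus R^+_{S^p}$.

A \emph{germ} is an irreducible closed $G$-invariant subvariety $Y \subsetneq X$. We say that $X$ is \emph{smooth along $Y$} if $\Om_{X,Y}$ is regular. Thus a point of $X$ is smooth exactly when $X$ is smooth along the closure of its orbit. A germ is determined by the set $\Delta_Y \coloneqq \{D \in \Delta : Y \subseteq D\}$, from which we obtain
\begin{align*}
S_Y &\coloneqq \{\alpha \in S : \Dm(\alpha) \subseteq \Delta_Y\},\\
\Gamma_Y &\coloneqq \{f \in \KB : \nu_D(f) \ge 0 \text{ for all } D \in \Delta_Y\},\\
\Gamma_Y^+ &\coloneqq \{f \in \Gamma_Y : \nu_D(f) > 0 \text{ for some } D \in \Delta_Y\},\\
\Pi_Y &\coloneqq \{v \in \Vm : v(f) \ge 1 \text{ for all } f \in \Gamma_Y^+\}.
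\end{align*}
We order $\Pi_Y$ by comparing values on $\Gamma_Y$. The codimension of $Y$ can also be computed from these data (see Lemma~\ref{le:dim}).

For spherical varieties, the first smoothness criterion was found by Brion (see~\cite[4.2]{Br91}). A combinatorial criterion based on the list of multiplicity-free spaces was given by Camus in type $A$ (see~\cite{Ca}) and by Gagliardi in general (see~\cite{Ga}). Gagliardi, Hofscheier, and Pearson have turned it into a single numerical inequality, whose proof still passes through that list (see~\cite{GHP25} and \cite[Theorem~1.5]{GHP26}). In complexity one, criteria have been obtained for embeddings of $\mathrm{SL}_2$ and $\mathrm{PGL}_2$ by Moser-Jauslin (see~\cite{MJ}), for torus actions by Liendo and S\"u\ss{} (see~\cite{LS}), and for horospherical actions by Langlois and Terpereau (see~\cite{LT}). For torus actions of higher complexity, Liendo and Petitjean characterize smoothness by an \'etale local comparison with linear actions (see~\cite{LP}).

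Our first theorem places no restriction on the group, the stabilizers, or the complexity. It involves the following two invariants.

\begin{definition}
\label{def:m}
A color $D$ is of \emph{type $b$} if there is $\alpha \in S$ such that $\Dm(\alpha) = \{D\}$ and $\nu_D(f) = \langle \alpha^\vee, \chi_f \rangle$ for all $f \in \KB$. We then set $m_D \coloneqq \langle \alpha^\vee, \kappa \rangle$, which will turn out not to depend on $\alpha$. For every other $D \in \Delta$ we set $m_D \coloneqq 1$.

Fix a nonzero rational $d$-form $\varphi$ of $F$. For a geometric valuation $\nu$ of a function field containing $F$, we set $k(\nu) \coloneqq 0$ if $\nu|_F$ is trivial and $k(\nu) \coloneqq h\,(1 + \ord_E \varphi)$ if $\nu|_F = h \ord_E$.
\end{definition}

\begin{theorem}
\label{th:gen}
Let $X$ be a normal $G$-variety and let $Y$ be a germ of codimension $c$. Then $X$ is smooth along $Y$ if and only if the following two conditions hold:
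\begin{enumerate}
\item There is $g \in \KB$ with $\nu_D(g) = m_D - k(\nu_D)$ for all $D \in \Delta_Y$.
\item We have $a_Y(v) \coloneqq k(v) + v(g) > c-1$ for all $v \in \Pi_Y$.
\end{enumerate}
In this case, $\Pi_Y$ has a least element $v_0$, and $a_Y(v) \ge a_Y(v_0) = c$ for all $v \in \Pi_Y$. Conversely, if \textup{(1)} holds and $\Pi_Y$ has a least element, it suffices to check \textup{(2)} for this one valuation.
\end{theorem}

The choice of $\varphi$ is irrelevant: replacing $\varphi$ by $u\varphi$ replaces $g$ by $g/u$ and leaves $a_Y$ unchanged. In high complexity, Theorem~\ref{th:gen} is in general not a finite test, since the trivial group already yields all normal varieties. Our second theorem shows that it becomes one for every variety of complexity one.

Assume $d=1$, so that $F = \C(C)$ for a smooth projective curve $C$. Choose a homomorphism $\Mm \to \KB$, $\chi \mapsto e_\chi$, such that $e_\chi$ has weight $\chi$. If $\nu \in \Vm$ or $\nu = \nu_D$, there are $h(\nu) \in \Q_{\ge 0}$, $z \in C$, and $\ell(\nu) \in \Nm_\Q$ with
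\begin{align*}
\nu(u e_\chi) = h(\nu) \ord_z(u) + \langle \ell(\nu), \chi \rangle \quad \text{for } u \in F^*,\ \chi \in \Mm.
\end{align*}
We call $\nu$ \emph{central} if $h(\nu) = 0$ and say that it \emph{lies over $z$} otherwise. We use the same words and notation for $D$ as for $\nu_D$. Let $\Vm_\circ \subseteq \Nm_\Q$ consist of $0$ and the vectors $\ell(v)$ for central $v \in \Vm$.

\begin{definition}
\label{def:ord}
A point $z \in C$ is \emph{ordinary} if exactly one $D_z \in \Delta$ lies over $z$, we have $h(D_z) = 1$ and $\ell(D_z) = 0$, and $\ell(v) \in \Vm_\circ$ for every $v \in \Vm$ lying over $z$.
\end{definition}

All but finitely many points are ordinary (see Lemma~\ref{le:ord}). Choose a finite set $\Theta \subseteq C$ with $|\Theta| \ge 2$ which contains the others. Let $\Delta^* \subseteq \Delta$ be the finite set of divisors which are central or lie over $\Theta$, and set $\Delta_Y^* \coloneqq \Delta_Y \cap \Delta^*$. Consider the lattice
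\begin{align*}
\Nm^* \coloneqq \Nm \oplus \Z^\Theta / \Z(1, \dots, 1),
\end{align*}
and let $\varepsilon_z$ be the images of the standard basis vectors of $\Z^\Theta$. For $\nu$ central or lying over $z \in \Theta$ we set $\rho(\nu) \coloneqq \ell(\nu) + h(\nu)\varepsilon_z$. The resulting vectors $\rho(v)$ with $v \in \Vm$ form, together with $0$, a set $\Vm^* \subseteq \Nm^*_\Q$. It is a union of $|\Theta|$ rational polyhedral cones meeting along $\Vm_\circ$ (see~\cite{Kn} or \cite[Theorem~20.3]{Ti}).

We call a germ $Y$ \emph{essential} if $\Delta_Y \subseteq \Delta^*$ or $\Delta_Y$ is infinite. Any given germ becomes essential after enlarging $\Theta$.

\begin{theorem}
\label{th:one}
Let $X$ be a normal $G$-variety of complexity one. There are finitely many essential germs, and $X$ is smooth if and only if it is smooth along each of them. It is smooth along an essential germ $Y$ of codimension $c$ if and only if the following two conditions hold:
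\begin{enumerate}
\item The vectors $\rho(D)$ for $D \in \Delta_Y^*$ are pairwise distinct and form part of a $\Z$-basis of $\Nm^*$. If $\Delta_Y$ is infinite, then $C \cong \PP^1$.
\item For all rational numbers $x_D \ge 1$ with $\sum_{D \in \Delta_Y^*} x_D\, \rho(D) \in \Vm^*$ we have
\begin{align*}
\sum_{D \in \Delta_Y^*} m_D x_D - (|\Theta| - 2) \min_{z \in \Theta} \sum_{\substack{D \in \Delta_Y^* \\ D \text{ over } z}} h(D)\, x_D > c - 1.
\end{align*}
\end{enumerate}
If \textup{(1)} holds, then $c$ equals $|\Delta_Y^*| + |R^+_{S_Y} \setminus R^+_{S^p}|$ when $\Delta_Y$ is finite, and it equals this number minus $(|\Theta|-2)$ when $\Delta_Y$ is infinite.
\end{theorem}

The function $a_Y$ is the log discrepancy, and condition (2) of Theorem~\ref{th:gen} is a condition on the log canonical threshold of the ideal of $Y$. That such thresholds detect smoothness is a known principle (compare \cite[18.22]{Ko} and, in positive characteristic, \cite{TW}), and log pairs have been applied to spherical varieties in \cite{GHP25}. Our main task is to express log discrepancies through the Luna-Vust data. For this we show that
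\begin{align*}
K_X = \sum_{D \in \Delta} (k(\nu_D) - m_D)\, D
\end{align*}
in every complexity. This formula is due to Brion and Luna for spherical varieties (see~\cite{Br97,Lu}). Versions of it have been proved by Langlois for varieties with spherical orbits (see~\cite{La}) and by Li and Li in complexity one (see~\cite{LL}).

Section~\ref{sec:ex} illustrates Theorem~\ref{th:one}. We collect some facts on germs in Section~\ref{sec:germs} and compute the canonical divisor in Section~\ref{sec:can}. The two theorems are proved in Sections~\ref{sec:gen} and~\ref{sec:one}.

\section{Two examples of complexity one}
\label{sec:ex}

In both examples $X$ is affine, and we use the following observation. If $f$ lies in the product of the $G$-modules generated by $f_1, f_2 \in \C[X]$, then $v(f) \ge v(f_1) + v(f_2)$ for all $v \in \Vm$.

\begin{example}
Let $G \coloneqq \mathrm{SL}_2 \times \C^*$. Let $X_2$ be the space of binary cubics, and let $X_3$ be the cone of binary quartics whose quadratic invariant vanishes. Both are factorial. By classical invariant theory,
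\begin{align*}
\C[X_p]^U = \C[f, H, Q, J]/(Q^2 + H^3 + f^p J),
\end{align*}
where, up to scalars, $f$ is the form itself, $H$ is its Hessian, $Q$ is the Jacobian of $f$ and $H$, and $J$ is an invariant. The degrees are $1, 2, 3, 6-p$. We have $F = \C(Q^2/H^3)$. We choose monomials in the four generators for the $e_\chi$, and we may take for $\Theta$ the three points given by the terms of the relation. There is no color of type $b$.

Let $Y$ be the origin. Then $\Delta_Y$ is infinite, and $\Delta_Y^*$ consists of the divisors of $f, H, Q, J$, with $h = p, 3, 2, 1$ respectively. Their vectors form a basis of $\Nm^*$, and $c = 4 + 1 - 1 = 4$. The Jacobian of $H$ and $Q$ is a nonzero multiple of $f^{p-1}J$. Hence on $\Vm^*$ we have
\begin{align*}
x_H \ge 2x_f, \qquad x_Q \ge x_f + x_H, \qquad (p-1)x_f + x_J \ge x_H + x_Q,
\end{align*}
so that $x_J \ge (6-p)x_f$. Bounding the minimum by the average with weights $\frac12, \frac13, \frac16$ gives
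\begin{align*}
x_f + x_H + x_Q + x_J - \min\{2x_Q,\, 3x_H,\, px_f + x_J\} \ge \tfrac{6-p}{6}\,x_f + \tfrac56\, x_J \ge 6-p,
\end{align*}
with equality for the vector of degrees. The least value is therefore $c$ for the smooth variety $X_2$ and $c-1$ for the singular variety $X_3$.
\end{example}

\begin{example}
Let $G \coloneqq \mathrm{SO}_n$ with $n \ge 5$ preserve the quadratic form $q$, and let $X_l \subseteq \C^n \times \C$ be given by $q(y) = t^l$ with $l \ge 1$. Then $F = \C(t)$, and we may take $\Theta = \{0, \infty\}$. For the origin $Y$, the set $\Delta_Y$ consists of the divisor $E$ of $t$ and of a color $D$ of type $b$ with $m_D = n-2$. Condition (1) holds, $c = n$, and none of these data depend on $l$. The cone of $\Vm^*$ over $0$, however, is given by $l x_E \ge 2x_D$. The least value of $(n-2)x_D + x_E$ is thus $n$ for $l = 1$ and $n-1$ for $l \ge 2$. This shows why valuations have to appear in Definition~\ref{def:ord}.
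\end{example}

\section{Germs and local structure}
\label{sec:germs}

The results of this section are variants of standard facts of the Luna-Vust theory. We prove them in the form needed later.

By Sumihiro's theorem (see~\cite{Su}), a given germ $Y$ meets a $G$-invariant open subset of $X$ which is also an invariant open subset of a normal projective $G$-variety. Passing to the latter changes neither the colors nor $\Delta_Y$. In this section we therefore assume that $X$ is projective, with a very ample $G$-linearized line bundle $\Lm$. An \emph{eigensection} is a nonzero $B$-semi-invariant global section of some $\Lm^j$.

A finite-dimensional $G$-module is generated by its $B$-eigenvectors. Hence a $G$-module of sections which do not all vanish on $Y$ contains an eigensection not vanishing on $Y$. We fix such an eigensection $\sigma_0$ of $\Lm$. By complete reducibility, eigensections of $\Lm^j|_Y$ lift to eigensections of the same weight for large $j$.

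For $v \in \Vm$ and a section $\sigma$, we define $v(\sigma)$ by trivializing $\Lm$ at the center of $v$. As this center is $G$-invariant, all $G$-translates of $\sigma$ have the same value. It follows that $v(\sigma') \ge v(\sigma)$ for every $\sigma'$ in the $G$-module generated by $\sigma$. We write $\mf_Y$ for the maximal ideal of $\Om_{X,Y}$.

\begin{lemma}
\label{le:germ}
Let $Y$ be a germ.
\begin{enumerate}
\item We have $\Gamma_Y = \Om_{X,Y} \cap \KB$ and $\Gamma_Y^+ = \mf_Y \cap \KB$. The group $\KB$ is generated by $\Gamma_Y$, and the ideal $\mf_Y$ is generated by $G \cdot \Gamma_Y^+$.
\item If $v \in \Vm$ is nonnegative on $\Gamma_Y$, its center contains $Y$. The set $\Pi_Y$ consists of the $v \in \Vm$ with center $Y$ and $v(\mf_Y) \ge 1$. It is not empty.
\item A $B$-invariant divisor which is principal in $\Om_{X,Y}$ has a local equation in $\KB$. For $D \in \Delta \setminus \Delta_Y$, some eigensection vanishes on $D$ but not on $Y$.
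\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two equalities follow from normality. For $f \in \KB$ and large $j$, the sections $\sigma$ of $\Lm^j$ with $f\sigma$ regular form a nonzero $B$-module. If $\sigma$ is an eigenvector in it, $f$ is the quotient of the elements $f\sigma/\sigma_0^j$ and $\sigma/\sigma_0^j$ of $\Gamma_Y$. For large $j$, the ideal $\mf_Y$ is generated by the functions $(\gamma\sigma)/\sigma_0^j$, where $\gamma \in G$ and $\sigma$ is an eigensection of $\Lm^j$ vanishing on $Y$. Such a function differs from $\gamma(\sigma/\sigma_0^j)$ by a unit of $\Om_{X,Y}$.

(2) If the center of $v$ does not contain $Y$, some eigensection $\sigma$ vanishes on the center but not on $Y$. For every eigensection $\sigma'$ of the same power of $\Lm$ we have $\sigma'/\sigma \in \Gamma_Y$, so that $v(\sigma') \ge v(\sigma) > 0$. Then all sections of this power vanish on the center, which is absurd. Since $\Gamma_Y \cdot \Gamma_Y^+ \subseteq \Gamma_Y^+ \ne \emptyset$, every $v \in \Pi_Y$ is nonnegative on $\Gamma_Y$, and the description of $\Pi_Y$ follows from (1). Any prime divisor in the normalized blow-up of $Y$ whose image is $Y$ yields an element of $\Pi_Y$.

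(3) Let $\delta$ be the given divisor. After replacing $G$ by a finite cover, every line bundle on the smooth locus of $X$ is linearizable (see~\cite{KKLV}), and hence so is $\Om_X(-\delta)$. For large $j$, the global sections of $\Lm^j(-\delta)$ which fail to generate it at the generic point of $Y$ form a proper submodule. Choose a $B$-eigenvector $\sigma$ outside of it. As a rational section of $\Lm^j$, it has a $B$-invariant divisor, so it is $B$-semi-invariant. We have $\dv \sigma \ge \delta$, with equality near the generic point of $Y$. Thus $\sigma/\sigma_0^j$ is a local equation of $\delta$. The case $\delta = D$ gives the second claim.
\end{proof}

For $\alpha \in S$ and $D \in \Delta$, let $n_{\alpha,D}$ be the degree of the projection
\begin{align*}
\widetilde{D} \coloneqq \{(pB, x) \in P_\alpha/B \times X : x \in pD\} \to X.
\end{align*}
It is positive for $D \in \Dm(\alpha)$ and zero otherwise. Let $\sigma$ be a $B$-semi-invariant rational section of weight $\lambda$ of a $G$-linearized line bundle on the smooth locus of $X$. The translates $p\sigma$ form a rational section of the exterior product of $\Om(\langle \alpha^\vee, \lambda \rangle)$ on $P_\alpha/B \cong \PP^1$ with this line bundle, and its divisor is $\sum_D \ord_D(\sigma) \widetilde{D}$. Restricting to $\PP^1 \times \{x\}$ for general $x$ gives
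\begin{align}
\label{eq:deg}
\langle \alpha^\vee, \lambda \rangle = \sum_{D \in \Dm(\alpha)} n_{\alpha,D} \ord_D(\sigma).
\end{align}

We set $P \coloneqq P_{S^p}$ and write $P = L \ltimes P_u$ with $T \subseteq L$.

\begin{lemma}
\label{le:lst}
Let $E$ be either $X$ or a $G$-invariant prime divisor in $X$. There are a $P$-invariant open subset $X_0$ meeting $E$ and an $L$-invariant closed subvariety $Z \subseteq X_0$ such that $P_u \times Z \to X_0$ is an isomorphism and $[L,L]$ acts trivially on $Z$.
\end{lemma}

\begin{proof}
By taking products, we find an eigensection $\sigma$ not vanishing on $E$ for which the set $I$ of simple roots orthogonal to the weight is smallest. Write $P_I = L_I \ltimes (P_I)_u$. The local structure theorem (see~\cite[1.4]{BLV}) states that the affine variety $\{\sigma \ne 0\}$ is isomorphic to $(P_I)_u \times Z$ for an $L_I$-invariant closed subvariety $Z$.

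A highest weight vector in $\C[E \cap Z]$ extends to a $B$-semi-invariant function on $E \cap \{\sigma \ne 0\}$. It is therefore the restriction of some $\sigma'/\sigma^j$, where $\sigma'$ is an eigensection not vanishing on $E$. By the choice of $\sigma$, its weight is orthogonal to $I$. Hence $[L_I, L_I]$ acts trivially on $E \cap Z$. At a general point of $E \cap Z$, this semisimple group acts on the tangent space of $Z$ with a trivial submodule of codimension at most one. So it acts trivially on that tangent space, and therefore on $Z$.

It follows that every $D \in \Delta$ is $P_I$-invariant, so that $I \subseteq S^p$. The reverse inclusion follows from \eqref{eq:deg}.
\end{proof}

In particular, $K^U = \C(Z)$, and $Z$ is $T$-equivariantly birational to $\Spec \C[\Mm] \times C_0$ for a model $C_0$ of $F$. If the weights of $e_1, \dots, e_r \in \KB$ form a basis of $\Mm$, then $K^U = F(e_1, \dots, e_r)$ is purely transcendental over $F$ of degree $r$, and
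\begin{align}
\label{eq:dim}
\dim X = d + r + |R^+ \setminus R^+_{S^p}|.
\end{align}

\begin{lemma}
\label{le:dim}
Let $d_Y$ be the transcendence degree of the residue field of the local ring $\Om_{X,Y} \cap F$, and let $r_Y$ be the rank of the lattice of weights of $\Gamma_Y \setminus \Gamma_Y^+$. Then $\dim Y = d_Y + r_Y + |R^+ \setminus R^+_{S_Y}|$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:dim} to the normalization of $Y$. A $B$-semi-invariant in $\C(Y)$ is a quotient of two eigensections on $Y$, so it lifts to an element of $\Gamma_Y \setminus \Gamma_Y^+$ of the same weight. This accounts for $d_Y$ and $r_Y$. By \eqref{eq:deg}, the group $P_\alpha$ moves a color of the normalization if and only if some eigensection on $Y$ has a weight not orthogonal to $\alpha$. By lifting and \eqref{eq:deg}, this means that some eigensection on $X$ vanishes on an element of $\Dm(\alpha)$ but not on $Y$. By Lemma~\ref{le:germ}(3), this is equivalent to $\alpha \notin S_Y$.
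\end{proof}

\section{The canonical divisor}
\label{sec:can}

Let $\omega$ be a nonzero rational form of top degree $n$ of a function field. For a geometric valuation $\nu = q \ord_E$ we set $A_\omega(\nu) \coloneqq q\,(1 + \ord_E \omega)$. We use two elementary facts.
\begin{itemize}
\item[(A1)] We have $A_{f\omega}(\nu) = A_\omega(\nu) + \nu(f)$. By the ramification formula, $A_\omega(\nu)$ does not change when $\omega$ and $\nu$ are extended to a finite field extension.
\item[(A2)] For $\omega = d\log y_1 \wedge \dots \wedge d\log y_n$ we have $A_\omega(\nu) \ge 0$. Equality holds if $\nu(y_1) \ne 0$ and $y_2, \dots, y_n$ are units with algebraically independent residues.
\end{itemize}
Consider the form $\psi \coloneqq d\log e_1 \wedge \dots \wedge d\log e_r \wedge \varphi$ of top degree of $K^U$.

\begin{lemma}
\label{le:torus}
We have $A_\psi(w) = k(w)$ for every $T$-invariant geometric valuation $w$ of $K^U$.
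\end{lemma}

\begin{proof}
Choose a transcendence basis $y_1, \dots, y_d$ of $F$. If $w|_F$ is nontrivial, we require that $w(y_1) > 0$ and that $y_2, \dots, y_d$ be units with algebraically independent residues. By (A1), we may assume $\varphi = d\log y_1 \wedge \dots \wedge d\log y_d$, so that $k(w) = 0$.

As $w$ is $T$-invariant, its value on a sum of semi-invariants of distinct weights is the least value of a summand. Consider the functions $e_1, \dots, e_r$, together with $y_1$ if $w|_F$ is nontrivial. After a unimodular monomial substitution in these functions, which preserves $\psi$ up to sign, exactly one of them has nonzero value. The others have linearly independent weights. Hence their residues and those of the remaining $y_i$ are algebraically independent, and (A2) gives $A_\psi(w) = 0$.
\end{proof}

Let $\theta$ be the exterior product of the vector fields on $X$ given by a basis of the Lie algebra of $P_u$. By Lemma~\ref{le:lst}, there is a unique rational form $s$ of top degree on $X$ whose contraction with $\theta$ is $\psi$. On $P_u \times Z$, it is the product of $\psi$ and an invariant volume form of $P_u$. Since $\psi$ is $B$-invariant and $\theta$ has weight $\kappa$, the form $s$ is $B$-semi-invariant of weight $-\kappa$.

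\begin{lemma}
\label{le:free}
If the stabilizer in $P_u$ of a general point of $D \in \Delta$ is trivial, then $A_s(\nu_D) = k(\nu_D)$.
\end{lemma}

\begin{proof}
Let $x \in D$ be general, and let $W \subseteq X$ be a smooth locally closed subvariety through $x$ with $T_xX = T_xW \oplus T_x(P_u x)$. The action map $P_u \times W \to X$ is \'etale at $(1,x)$. After shrinking $W$, it pulls back $D$ to $P_u \times D'$ for a prime divisor $D' \subseteq W$. It induces a finite extension $K^U \subseteq \C(W)$, and it pulls back $s$ to the product of $\psi$ and an invariant volume form of $P_u$. By (A1) and Lemma~\ref{le:torus}, we obtain
\begin{align*}
A_s(\nu_D) = A_\psi(\ord_{D'}) = A_\psi(\nu_D|_{K^U}) = k(\nu_D). &\qedhere
\end{align*}
\end{proof}

\begin{prop}
\label{pr:can}
The numbers $m_D$ are well defined, we have $A_s(v) = k(v)$ for all $v \in \Vm$, and
\begin{align*}
\dv s = \sum_{D \in \Delta} (k(\nu_D) - m_D)\, D.
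\end{align*}
\end{prop}

\begin{proof}
Every $v \in \Vm$ is a multiple of the valuation of a $G$-invariant prime divisor in a normal $G$-variety equivariantly birational to $X$ (see~\cite[Proposition~19.8]{Ti}). Lemmas~\ref{le:lst} and~\ref{le:free}, applied to that variety, give $A_s(v) = k(v)$. This also yields the coefficients of the $G$-invariant prime divisors.

Now let $D \in \Dm(\alpha)$ for some $\alpha \in S$. Since $P_\alpha \cdot D$ is dense, $D$ meets every nonempty $P_\alpha$-invariant open subset of $X$. For $x \in X$, let $H_x \subseteq \Aut(P_\alpha/B) \cong \mathrm{PGL}_2$ be the image of the stabilizer of $x$ in $P_\alpha$. The set $X'$ of points $x$ such that $H_x$ contains a nontrivial unipotent element is constructible and $P_\alpha$-invariant. We distinguish two cases.

\emph{Case 1: $X'$ is dense.} For general $x$, the set $\{pB : x \in pD\}$ is $H_x$-invariant and has $n_{\alpha,D}$ elements. It is disjoint from the corresponding set for any other given element of $\Dm(\alpha)$. A nontrivial unipotent element has only one finite orbit in $\PP^1$, namely its fixed point. Hence $\Dm(\alpha) = \{D\}$ and $n_{\alpha,D} = 1$. By \eqref{eq:deg}, the root $\alpha$ satisfies the condition in Definition~\ref{def:m}, we have $k(\nu_D) = 0$, and $\ord_D s = -\langle \alpha^\vee, \kappa \rangle$.

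\emph{Case 2: $X'$ is not dense.} We first show $\alpha \in \Mm_\Q$. Take $X_0 \cong P_u \times Z$ as in Lemma~\ref{le:lst} for $E = X$. The identity component $T_0$ of the common kernel of the characters in $\Mm$ acts trivially on $Z$. Suppose that $\alpha$ is nontrivial on $T_0$. Then the stabilizer in $B$ of any point of $X_0$ has infinite image in $\Aut(P_\alpha/B)$. For $x \in X_0 \setminus X'$ and general $p \in P_\alpha$ we have $p^{-1}x \in X_0$, so that a general point of $P_\alpha/B$ has infinite stabilizer in $H_x$. This is impossible, because $H_x^\circ$ is a torus. Hence $\alpha \in \Mm_\Q$.

By \eqref{eq:deg}, the lattice $\Mm$ is orthogonal to $S^p$, and thus so is $\alpha$. Therefore the unipotent radical $U'$ of $P_{S^p \cup \{\alpha\}}$ has codimension one in $P_u$, and it is the kernel of the action of $P_u$ on $P_\alpha/B$. Being normalized by $P_\alpha$, it acts freely on $P_\alpha \cdot X_0$. A general point $x \in D$ lies in $P_\alpha \cdot X_0$ but not in $X'$. Its stabilizer in $P_u$ thus embeds into $H_x$ as a unipotent subgroup, and so it is trivial. Lemma~\ref{le:free} gives $\ord_D s = k(\nu_D) - 1$.

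It remains to see that in Case~2 the root $\alpha$ does not satisfy the condition in Definition~\ref{def:m}. Suppose that it does. Then $k(\nu_D) = 0$, and since $\alpha^\vee$ is nonzero on $\Mm$, \eqref{eq:deg} forces $n_{\alpha,D} = 1$. Applying \eqref{eq:deg} to $s$ yields $\langle \alpha^\vee, \kappa \rangle = 1$. But $\langle \alpha^\vee, \kappa \rangle = 2$, as $\alpha$ is orthogonal to $S^p$.

Thus Case~1 occurs exactly for the roots in Definition~\ref{def:m}. This proves that $m_D$ is well defined and that $\ord_D s = k(\nu_D) - m_D$.
\end{proof}

\section{Proof of Theorem~\ref{th:gen}}
\label{sec:gen}

Write $\Om \coloneqq \Om_{X,Y}$, $\mf \coloneqq \mf_Y$, and $n \coloneqq \dim X$. Let $v_1, \dots, v_p$ be the Rees valuations of $\mf$, scaled so that $v_i(\mf) = 1$. They are given by the prime divisors in the normalized blow-up of $Y$ whose image is $Y$. As $G$ is connected, they are $G$-invariant, and hence they lie in $\Pi_Y$. We refer to \cite[Chapters~8 and~10]{HS} for reductions of ideals and Rees valuations.

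The next result does not involve the group. It is a form of the principle mentioned in the introduction which also names the valuations that detect a singularity.

\begin{prop}
\label{pr:gap}
Let $\omega$ be a rational $n$-form such that no component of $\dv \omega$ contains $Y$.
\begin{enumerate}
\item If $\Om$ is regular, then $A_\omega(v) \ge c\, v(\mf)$ for every geometric valuation $v$ with center $Y$. Equality holds for the $\mf$-adic valuation.
\item If $\Om$ is not regular, then $A_\omega(v_i) \le c-1$ for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $t_1, \dots, t_c \in \mf$ generating a reduction of $\mf$, and generating $\mf$ itself if $\Om$ is regular. Choose units $y_1, \dots, y_{n-c} \in \Om$ which restrict to a transcendence basis of $\C(Y)$. We have
\begin{align*}
dt_1 \wedge \dots \wedge dt_c \wedge dy_1 \wedge \dots \wedge dy_{n-c} = J\omega,
\end{align*}
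where $J \in \Om$ by normality. By (A1) and (A2), we have $A_{J\omega}(v) \ge c\, v(\mf)$ for every $v$ with center $Y$.

The $t_j$ generate the pullback of $\mf$ to the normalized blow-up of $\Spec \Om$, and they define a finite morphism from it to $\PP^{c-1}_\Om$. For dimension reasons, the divisor of $v_i$ is mapped onto $\PP^{c-1}_{\C(Y)}$. Hence $v_i(t_j) = 1$ for all $j$, and the residues of $t_2/t_1, \dots, t_c/t_1, y_1, \dots, y_{n-c}$ are algebraically independent. Now (A1) and (A2) give $A_{J\omega}(v_i) = c$, that is,
\begin{align*}
A_\omega(v_i) = c - v_i(J).
\end{align*}

If $\Om$ is regular, then $J$ is a unit, and (1) follows. Conversely, suppose that $J$ is a unit. On a neighborhood of the generic point of $Y$, the morphism $(t,y)$ to $\mathbb{A}^n$ is quasi-finite, and it is \'etale on the smooth locus. A quasi-finite morphism from a normal to a smooth variety which is \'etale in codimension one is \'etale (purity of the branch locus, see~\cite[Tag~0BMB]{St}). So $\Om$ is regular. In the situation of (2) we therefore have $J \in \mf$, whence $v_i(J) \ge 1$.
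\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
By Proposition~\ref{pr:can}, condition (1) says that no component of the divisor of $\omega \coloneqq gs$ contains $Y$. If $X$ is smooth along $Y$, such a $g$ exists by Lemma~\ref{le:germ}(3). We may therefore assume (1). Then Proposition~\ref{pr:can} gives $A_\omega(v) = a_Y(v)$ for $v \in \Pi_Y$.

If $\Om$ is regular, Lemma~\ref{le:germ}(2) shows that the $\mf$-adic valuation $v_0$ is the least element of $\Pi_Y$. By Proposition~\ref{pr:gap}(1), we have $a_Y(v) \ge a_Y(v_0) = c$ on $\Pi_Y$. If $\Om$ is not regular, then each of $v_1, \dots, v_p \in \Pi_Y$ violates (2), by Proposition~\ref{pr:gap}(2).

For the last assertion, let $v_0$ be a least element of $\Pi_Y$. It suffices to show that $v_0$ agrees with some $v_i$ on $\KB$. If $f \in \Om$ satisfies $v_i(f) \ge j/l$ for all $i$, then $f^l$ is integral over $\mf^j$, so that $v_0(f) \ge j/l$. Hence $v_0 = \min_i v_i$ on $\Gamma_Y$. If for every $i$ there were $f_i \in \Gamma_Y$ with $v_i(f_i) > v_0(f_i)$, this equality would fail for $f_1 \cdots f_p$. So $v_0$ agrees with some $v_i$ on $\Gamma_Y$, which generates $\KB$.
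\end{proof}

\section{Proof of Theorem~\ref{th:one}}
\label{sec:one}

Throughout this section, $X$ has complexity one.

\begin{lemma}
\label{le:ord}
All but finitely many points of $C$ are ordinary, and $\Delta^*$ is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:lst}, some $B$-invariant open subset of $X$ is isomorphic to $P_u \times \Spec\C[\Mm] \times C_0$, where $C_0 \subseteq C$ is open and the $e_\chi$ are the characters of the middle factor. The elements of $\Delta$ meeting it are the closures of the fibers over $C_0$, and they have $h = 1$ and $\ell = 0$. Only finitely many elements of $\Delta$ remain.

For the condition on valuations we use the description of $\Vm_\circ$ by tails (compare \cite{Kn} and \cite[Section~20]{Ti}). We may assume that $X$ is projective, with $\Lm$ as in Section~\ref{sec:germs}. Decompose the $G \times \C^*$-algebra $\Rm \coloneqq \bigoplus_j H^0(X, \Lm^j)$ into its isotypic components $\Rm_\lambda$. A \emph{tail} is a function $\sigma/(\sigma_1\sigma_2) \in \KB$, where $\sigma$ is an eigensection in the product of the $G$-modules generated by the eigensections $\sigma_1$ and $\sigma_2$. Every $v \in \Vm$ is nonnegative on tails. The weights of the tails are the differences $\lambda - \lambda_1 - \lambda_2$ such that $\Rm_{\lambda_1}\Rm_{\lambda_2}$ has a nonzero component in $\Rm_\lambda$. The monoid generated by these differences is finitely generated (see~\cite[Proposition~2.13]{AB}), say by the weights of the tails $u_1e_{\chi_1}, \dots, u_me_{\chi_m}$.

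Let $\ell \in \Nm_\Q$ be nonnegative on $\chi_1, \dots, \chi_m$. We claim that $\ell \in \Vm_\circ$. Extend $\ell$ linearly to the weights of $\Rm$. The subspaces $\bigoplus_{\ell(\lambda) \ge q} \Rm_\lambda$ form a multiplicative filtration. The associated graded algebra has the same algebra of $U$-invariants as $\Rm$, so it is a finitely generated domain (see~\cite{Po}). It has the same Hilbert function, and hence the same dimension, as $\Rm$. The filtration therefore defines a $G$-invariant valuation which is geometric or trivial. Its restriction to $K$ takes the value $\langle \ell, \chi_f \rangle$ on $f \in \KB$, which proves the claim.

If $z$ is not a zero or pole of any $u_i$ and $v \in \Vm$ lies over $z$, then $\langle \ell(v), \chi_i \rangle = v(u_ie_{\chi_i}) \ge 0$ for all $i$. Hence $\ell(v) \in \Vm_\circ$.
\end{proof}

For $v \in \Vm$ lying over a point outside of $\Theta$, we denote by $v^\circ$ the central element of $\Vm$ with $\ell(v^\circ) = \ell(v)$, or the trivial valuation if $\ell(v) = 0$.

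Let $C_Y \subseteq C$ be the set of points over which some element of $\Delta_Y$ lies. Then $\Om_{X,Y} \cap F$ consists of the functions which are regular on $C_Y$. Suppose that $C_Y \ne C$ contains two points. Then some such function $u$ takes the values $0$ and $1$ at these points, and $u, 1-u \in \mf_Y$, which is absurd. We obtain the following dichotomy, which underlies the classification in \cite{Ti97}:
\begin{itemize}
\item[(I)] $C_Y$ has at most one element, and $\Delta_Y$ is finite, or
\item[(II)] $C_Y = C$, and $\Delta_Y = \Delta_Y^* \cup \{D_z : z \notin \Theta\}$.
\end{itemize}
By Lemma~\ref{le:germ}(2), the set $\Delta_Y$ determines $Y$. Hence there are only finitely many essential germs. Note also that colors of type $b$ are central, so that $m_{D_z} = 1$.

\begin{prop}
If $X$ is smooth along every essential germ, then $X$ is smooth.
\end{prop}

\begin{proof}
Let $Y$ be a germ of codimension $c$ which is not essential. Then $\Delta_Y = \Delta' \cup \{D_z\}$, where $z \notin \Theta$ and $\Delta'$ consists of central divisors. A local parameter $t \in F$ at $z$ lies in $\Gamma_Y^+$. Hence every $v \in \Pi_Y$ lies over $z$, with $h(v) \ge 1$. Applying \eqref{eq:deg} to $t$ shows that $D_z$ cannot be the only noncentral element of any $\Dm(\alpha)$. Thus $S_Y = \{\alpha : \Dm(\alpha) \subseteq \Delta'\}$. If $\Delta' = \emptyset$, Lemma~\ref{le:dim} and \eqref{eq:dim} give $c = 1$, and $X$ is smooth along $Y$ by normality. We assume $\Delta' \ne \emptyset$.

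Let $v \in \Pi_Y$, and let $f \in \KB$ be a function of weight $\chi$ with $\nu_D(f) \ge 0$ for all $D \in \Delta'$. Then $e_\chi \in \Gamma_Y$, so that
\begin{align}
\label{eq:circ}
v^\circ(f) = v(e_\chi) \ge 0, \quad \text{and } v^\circ(f) \ge 1 \text{ if } \nu_D(f) > 0 \text{ for some } D \in \Delta'.
\end{align}
By Lemma~\ref{le:germ}(2), the valuation $v^\circ$ has a center $Y' \supseteq Y$. We claim that $\Delta_{Y'} = \Delta'$. As $v^\circ(t) = 0$, we have $D_z \notin \Delta_{Y'}$. Suppose that $D \in \Delta'$ does not contain $Y'$. In the setting of Section~\ref{sec:germs}, some eigensection $\sigma$ of $\Lm^j$ then vanishes on $D$ but not on $Y'$, and $f \coloneqq \sigma/\sigma_0^j$ contradicts \eqref{eq:circ}. This proves the claim.

So $Y'$ is an essential germ which does not depend on $v$, and $v^\circ \in \Pi_{Y'}$ by \eqref{eq:circ}. We have $S_Y = S_{Y'}$, $r_Y = r_{Y'}$, $d_Y = 0$, and $d_{Y'} = 1$. By Lemma~\ref{le:dim}, the germ $Y'$ has codimension $c-1$.

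Choose $\varphi$ without zero or pole at $z$. As $X$ is smooth along $Y'$, condition (1) of Theorem~\ref{th:gen} holds for $Y'$, and we may take $g$ of the form $e_\chi$. The same $g$ works for $Y$, because $m_{D_z} - k(\nu_{D_z}) = 0$. For $v \in \Pi_Y$ we obtain
\begin{align*}
a_Y(v) = h(v) + a_{Y'}(v^\circ) \ge 1 + (c-1).
\end{align*}
By Theorem~\ref{th:gen}, the variety $X$ is smooth along $Y$. It is thus smooth along every germ. Since the components of the singular locus are germs, $X$ is smooth.
\end{proof}

From now on, $Y$ is an essential germ. We say that $Y$ is \emph{factorial} if for every $D \in \Delta_Y$ there is $f_D \in \KB$ which has order $1$ along $D$ and order $0$ along the other elements of $\Delta_Y$. By Lemma~\ref{le:germ}(3), this holds when $X$ is smooth along $Y$. In view of Theorem~\ref{th:gen}, the next result completes the proof of Theorem~\ref{th:one}.

\begin{prop}
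The germ $Y$ is factorial if and only if condition \textup{(1)} of Theorem~\ref{th:one} holds. In this case, condition \textup{(1)} of Theorem~\ref{th:gen} holds, the conditions \textup{(2)} of the two theorems are equivalent, and $c$ has the value stated in Theorem~\ref{th:one}.
\end{prop}

\begin{proof}
If $Y$ is factorial, every element of $\Gamma_Y$ is the product of an element of $\Gamma_Y^\times \coloneqq \Gamma_Y \setminus \Gamma_Y^+$ and a monomial in the $f_D$. Hence $v \in \Vm$ lies in $\Pi_Y$ if and only if it vanishes on $\Gamma_Y^\times$ and $x_D \coloneqq v(f_D) \ge 1$ for all $D \in \Delta_Y$. In both cases below we will use
\begin{align*}
g \coloneqq \prod_{D \in \Delta_Y^*} f_D^{\,m_D - k(\nu_D)}.
\end{align*}

\emph{Case} (I). Here $\Delta_Y = \Delta_Y^*$. Choose $z \in \Theta$ with $C_Y \subseteq \{z\}$. The map $ue_\chi \mapsto (\chi, \ord_z u)$ sends $\KB$ onto the dual of the direct summand $\Nm \oplus \Z\varepsilon_z$ of $\Nm^*$, and $\nu_D$ is given by the pairing with $\rho(D)$. This proves the first assertion.

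Let $Y$ be factorial. Then $g$ satisfies condition (1) of Theorem~\ref{th:gen}. Every $v \in \Pi_Y$ is nonnegative on $\Om_{C,z}$, so it is central or lies over $z$. A valuation $v$ of this kind vanishes on $\Gamma_Y^\times$ if and only if $\rho(v) = \sum x_D \rho(D)$. Therefore the tuples $(x_D)$ arising from $\Pi_Y$ are exactly those in condition (2) of Theorem~\ref{th:one}. As $k(\nu) = h(\nu)(1 + \ord_z \varphi)$ is linear in $\rho(\nu)$, we have $k(v) = \sum x_D k(\nu_D)$, and hence $a_Y(v) = \sum m_D x_D$. This is the expression in Theorem~\ref{th:one}, where the minimum is zero because $|\Theta| \ge 2$. Finally, $d_Y + r_Y = 1 + r - |\Delta_Y|$, whether or not $C_Y$ is empty, and Lemma~\ref{le:dim} gives the value of $c$.

\emph{Case} (II). Suppose that $Y$ is factorial. As $\Mm$ is countable, there are distinct points $z, z' \notin \Theta$ such that $f_{D_z}$ and $f_{D_{z'}}$ have the same weight. Since $C_Y = C$, their quotient is a function on $C$ with divisor $z - z'$. Hence $C \cong \PP^1$, which we may now assume.

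Let $\Lambda \subseteq \KB$ be the group of all $ue_\chi$ with $\dv u$ supported on $\Theta$. These are the semi-invariants of order $0$ along $D_z$ for all $z \notin \Theta$, and $\Lambda/\C^*$ is the dual lattice of $\Nm^*$. So the functions $f_D$ exist for all $D \in \Delta_Y^*$ exactly when the $\rho(D)$ are distinct and form part of a basis. If they exist, then for $z \notin \Theta$ and any $z_0 \in \Theta$ we may take
\begin{align}
\label{eq:fz}
f_{D_z} = u \prod_{D \in \Delta_Y^* \text{ over } z_0} f_D^{h(D)}, \quad \text{where } \dv u = z - z_0.
\end{align}
This proves the first assertion.

Let $Y$ be factorial. Choose $\varphi$ with divisor supported on $\Theta$. The numbers $b_z \coloneqq 1 + \ord_z \varphi$ for $z \in \Theta$ have sum $|\Theta| - 2$. As $m_{D_z} - k(\nu_{D_z}) = 0$ for $z \notin \Theta$, the function $g \in \Lambda$ satisfies condition (1) of Theorem~\ref{th:gen}.

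First let $v \in \Vm$ lie over $z_1 \in \Theta$, or let $v$ be central and $z_1 \in \Theta$ arbitrary. Then $v$ vanishes on $\Gamma_Y^\times \subseteq \Lambda$ if and only if $\rho(v) = \sum_{D \in \Delta_Y^*} x_D \rho(D)$. Assume this. For $z \in \Theta$, let $\mu_z$ be the sum of the $h(D)x_D$ for $D \in \Delta_Y^*$ lying over $z$, and set $\mu \coloneqq \min_z \mu_z$. From $\sum_z \mu_z \varepsilon_z = h(v)\varepsilon_{z_1}$ we get
\begin{align*}
\mu_{z_1} = \mu + h(v), \qquad \mu_z = \mu \quad \text{for } z \ne z_1.
\end{align*}
By \eqref{eq:fz}, we have $v(f_{D_z}) = \mu$ for $z \notin \Theta$. None of the sums $\mu_z$ is empty. So if $x_D \ge 1$ for all $D \in \Delta_Y^*$, then $\mu \ge 1$ and $v \in \Pi_Y$. Moreover,
\begin{align*}
a_Y(v) = h(v)\, b_{z_1} + \sum_{D \in \Delta_Y^*} m_D x_D - \sum_{z \in \Theta} b_z \mu_z = \sum_{D \in \Delta_Y^*} m_D x_D - (|\Theta| - 2)\,\mu.
\end{align*}
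Thus condition (2) of Theorem~\ref{th:one} says that $a_Y(v) > c-1$ for all $v \in \Pi_Y$ which are central or lie over $\Theta$.

Now let $v \in \Pi_Y$ lie over a point outside of $\Theta$. Then $v^\circ$ agrees with $v$ on $\Lambda$, so that $v^\circ \in \Pi_Y$ by the previous paragraph. We have $a_Y(v) = h(v) + a_Y(v^\circ) > a_Y(v^\circ)$. Hence these valuations impose no further condition.

Finally, $\Om_{X,Y} \cap F = \C$. This gives $d_Y = 0$ and shows that $r_Y$ is the rank of $\Gamma_Y^\times/\C^*$, which is $r + |\Theta| - 1 - |\Delta_Y^*|$. Lemma~\ref{le:dim} gives the value of $c$.
\end{proof}

\end{document}
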